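\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QG}{\Q[G]}
\newcommand{\QH}{\Q[H]}
\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Signed area and subgroups of hyperbolic TDLC-groups]{Signed Area and Subgroups of Hyperbolic Totally Disconnected Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arora, Castellano, Corob Cook and Mart\'inez-Pedroza proved that if a totally disconnected locally compact group is hyperbolic and has rational discrete cohomological dimension at most $2$, then its compactly presented closed subgroups are hyperbolic. We give a short proof. One splitting of a boundary map shows that, under Lipschitz maps to the plane, loops in the subgroup enclose at most linear signed area. One explicit map to the plane then shows that triangles are thin. The proof uses no filling norms and does not invoke any isoperimetric characterization of hyperbolicity. It applies to all closed subgroups of type $\FP_2$, which answers a question of the same authors.
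\end{abstract}

\maketitle

\section{Introduction}

A compactly generated totally disconnected locally compact group (TDLC-group) $G$ has a large-scale geometry, carried by its Cayley-Abels graphs, and $G$ is called \emph{hyperbolic} when these graphs are. The group also has a cohomology theory over $\Q$, developed by Castellano and Weigel~\cite{CaWe16}, which provides a dimension $\ccd_\Q(G)$ and finiteness conditions $\FP_n$. The purpose of this article is to give an elementary proof of the following theorem, which relates the two.

\begin{thm}\label{thm:main}
Suppose that the TDLC-group $G$ is hyperbolic and that $\ccd_\Q(G)\leq 2$. If a closed subgroup $H$ of $G$ is compactly presented, or more generally of type $\FP_2$, then $H$ is hyperbolic.
\end{thm}

The compactly presented case is the main result of Arora, Castellano, Corob Cook and Mart\'inez-Pedroza~\cite[Theorem~1.1]{ACCM}, and the $\FP_2$ case answers their Question~1. For discrete groups the history is as follows.
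\begin{itemize}
\item Gersten~\cite[Theorem~5.4]{Ge96} proved the original theorem, with coefficients in $\Z$.
\item Over $\Q$, the theorem is due to Arora and Mart\'inez-Pedroza~\cite{AMP} for finitely presented subgroups, and to Petrosyan and Vankov~\cite{PV} for subgroups of type $\FP_2$. Bader, Kropholler and Vankov~\cite{BKV} treat arbitrary rings.
\item Kropholler and Pengitore~\cite{KP} allow coarse embeddings in place of subgroups, when $G$ has geometric dimension $2$.
\end{itemize}
By an example of Brady~\cite{Br99}, the statement fails in dimension $3$.

The proofs in~\cite{ACCM,AMP,PV,BKV} follow Gersten's plan. A resolution for $H$ is embedded in one for $G$, a quotient of cycle modules is shown to be projective, and the resulting retraction is used to compare filling norms. The conclusion then rests on a separate theorem, that a linear homological isoperimetric inequality forces hyperbolicity. In~\cite{ACCM} this is imported from~\cite[Theorem~2.30]{GrMa08}; see~\cite{Mi02,KK,MPSV} for other versions.

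We replace both parts by working with a quantity that has a formula. A connected graph satisfies the \emph{linear area inequality} if, for all $1$-Lipschitz functions $f,g$ on its vertices, the map $(f,g)$ sends each loop to a plane polygon whose signed area is bounded by a fixed multiple of the length of the loop; see Definition~\ref{defn:area}.

\begin{thm}\label{thm:subgroup}
If $G$ and $H$ are as in Theorem~\ref{thm:main}, then $H$ has a Cayley-Abels graph that satisfies the linear area inequality.
\end{thm}

\begin{thm}\label{thm:criterion}
A connected graph that satisfies the linear area inequality is hyperbolic.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:criterion} to the graph given by Theorem~\ref{thm:subgroup}.
\end{proof}

Each of the two theorems is proved in about a page, directly from the four-point definition of hyperbolicity. The only results quoted are Schanuel's lemma and the foundational facts (F1)--(F3) below. The arguments draw on earlier ideas:
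\begin{itemize}
\item The dimension hypothesis enters through the projectivity of the module of $1$-cycles, as in~\cite{Ge96} and its successors. We use it only to fix a linear equivariant rule for filling cycles. This rule plays the part that uniqueness of fillings in an aspherical $2$-complex plays in~\cite{KP}, and we estimate it by Dehn's algorithm.
\item Theorem~\ref{thm:criterion} is a coarse version of Wenger's characterization of metric trees by the vanishing of $\int f\,dg$ along Lipschitz loops~\cite[\S3]{We08}.
\item Cutting the corners of a triangle is a standard device; see~\cite[III.H, Theorem~2.9]{BH99} and~\cite{KK,MPSV}. In those proofs a filling of the resulting polygon is then examined layer by layer. Here it is enough to compute one sum along the polygon itself.
\end{itemize}

\subsection*{Organization}
Sections~\ref{sec:modules} and~\ref{sec:graphs} recall the background on modules and graphs, and Section~\ref{sec:area} defines signed area. Theorems~\ref{thm:subgroup} and~\ref{thm:criterion} are proved in Sections~\ref{sec:subgroup} and~\ref{sec:criterion}, which are independent of each other.

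\section{Discrete modules over TDLC-groups}\label{sec:modules}

Let $G$ be a TDLC-group. We work in the abelian category of \emph{discrete} $\QG$-modules, those in which every element has an open stabilizer. A \emph{proper permutation module} is a module $\Q[\Omega]$, where $\Omega$ is a $G$-set with compact open stabilizers. Consider exact sequences of discrete modules
\begin{equation}\label{eq:res}
0\to Z\to P_1\to P_0\to\Q\to 0
\end{equation}
with $P_0$ and $P_1$ projective. The inequality $\ccd_\Q(G)\leq2$ means that there is such a sequence with $Z$ projective. Type $\FP_2$ means that there is one in which $P_0,P_1$ are proper permutation modules and $P_0,P_1,Z$ are finitely generated. We use two standard facts.
\begin{itemize}
\item[(F1)] Direct summands of proper permutation modules are projective~\cite[Corollary~3.3]{CaWe16}.
\item[(F2)] Compactly presented TDLC-groups are of type $\FP_2$ (take the cellular chains of the complex in~\cite[Proposition~3.4]{CCC}), and TDLC-groups of type $\FP_2$ are compactly generated~\cite[Proposition~5.3]{CaWe16}.
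\end{itemize}
For two sequences of the form~\eqref{eq:res}, Schanuel's lemma~\cite[VIII.4.4]{Brown}, which holds in any abelian category, gives
\begin{equation}\label{eq:schanuel}
Z\oplus P_1'\oplus P_0\;\cong\; Z'\oplus P_1\oplus P_0'.
\end{equation}

\section{Cayley-Abels graphs, Hyperbolicity and Cycles}\label{sec:graphs}

\subsection{Cayley-Abels graphs and hyperbolicity}
Graphs are simplicial and connected, and carry the path metric $d$ with edges of length one. A graph is \emph{hyperbolic} if there is $\delta\geq0$ such that all vertices $x,y,z,w$ satisfy
\begin{equation}\label{eq:four}
d(x,w)+d(y,z)\leq\max\{d(x,y)+d(z,w),\ d(x,z)+d(y,w)\}+\delta .
\end{equation}
This is Gromov's four-point definition~\cite[III.H.1.20--1.22]{BH99}; restricting it to vertices affects only the value of $\delta$.

A \emph{Cayley-Abels graph} of $G$ is a locally finite graph with a vertex-transitive $G$-action whose vertex stabilizers are compact and open.
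\begin{itemize}
\item[(F3)] Every compactly generated TDLC-group has a Cayley-Abels graph, and any two are quasi-isometric~\cite[Theorems~2.2 and~2.7]{KrMo08}. In particular, if one is hyperbolic then all are.
\end{itemize}

\begin{lem}\label{lem:pair}
If $G$ and its closed subgroup $H$ are compactly generated, then some Cayley-Abels graph $\Gamma$ of $G$ has an $H$-invariant subgraph $\Delta$ that is a Cayley-Abels graph of $H$.
\end{lem}

\begin{proof}
Take a Cayley-Abels graph of $G$, a vertex $o$ with stabilizer $U$, and a compact generating set $S=S^{-1}$ of $H$. Form $\Gamma$ by adding the edges $\{\gamma o,\gamma so\}$ for $\gamma\in G$ and $s\in S\setminus U$. It is locally finite, because the new neighbours of $o$ lie in $USo$, which is finite as $US$ is compact and $U$ is open. Let $\Delta$ have vertex set $Ho$ and edges $\{ho,hso\}$ for $h\in H$ and $s\in S\setminus U$. It is connected since $S$ generates $H$, and the stabilizer $H\cap U$ is compact and open in $H$.
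\end{proof}

\subsection{Cycles}
Let $\Gamma$ be a graph with vertex set $V$. Let $C_1(\Gamma)\subseteq\bigwedge^2\Q[V]$ be spanned by the elements $x\wedge y$ with $x,y$ adjacent. The space of \emph{cycles} $Z(\Gamma)$ is the kernel of the map $C_1(\Gamma)\to\Q[V]$ given by $x\wedge y\mapsto y-x$. A \emph{loop} $c$ of length $|c|=n$ is a sequence of vertices $v_0,\dots,v_n=v_0$ in which consecutive terms are adjacent. We also write $c$ for the cycle $\sum_i v_{i-1}\wedge v_i$.

\begin{lem}\label{lem:cycles}
Let $\Gamma$ be a Cayley-Abels graph of a TDLC-group $G$. The $\QG$-module $Z(\Gamma)$ is projective if $\ccd_\Q(G)\leq2$, and finitely generated if $G$ is of type $\FP_2$.
\end{lem}

\begin{proof}
The map $x\wedge y\mapsto\frac12\big((x,y)-(y,x)\big)$ makes $C_1(\Gamma)$ a direct summand of the proper permutation module on the oriented edges. So $C_1(\Gamma)$ and $\Q[V]$ are finitely generated, and projective by (F1). Now use~\eqref{eq:schanuel} to compare $0\to Z(\Gamma)\to C_1(\Gamma)\to\Q[V]\to\Q\to0$ with the sequence given by the hypothesis.
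\end{proof}

\section{Linear area inequality}\label{sec:area}

For functions $f,g\colon V\to\R$ on a set $V$, define a $\Q$-linear map $A_{f,g}\colon\bigwedge^2\Q[V]\to\R$ by
\[
A_{f,g}(x\wedge y)=\frac{f(x)+f(y)}{2}\,\big(g(y)-g(x)\big)\qquad(x,y\in V).
\]
On a loop, this is the trapezoid formula for the signed area enclosed by its image under $(f,g)$.

\begin{defn}\label{defn:area}
A graph with vertex set $V$ satisfies the \emph{linear area inequality} with constant $K\geq 0$ if $|A_{f,g}(c)|\leq K|c|$ for all loops $c$ and all $1$-Lipschitz functions $f,g\colon V\to\R$.
\end{defn}

Define $\partial\colon\Q[V^3]\to\bigwedge^2\Q[V]$ by $\partial(x,y,z)=x\wedge y+y\wedge z+z\wedge x$. Expanding gives the usual formula for the area of a triangle:
\begin{equation}\label{eq:det}
A_{f,g}\big(\partial(x,y,z)\big)=\frac12\det\begin{pmatrix}f(y)-f(x)&f(z)-f(x)\\ g(y)-g(x)&g(z)-g(x)\end{pmatrix}.
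\end{equation}

\section{Proof of the area inequality for subgroups}\label{sec:subgroup}

We fill every cycle with triples of vertices, by one linear equivariant rule. Hyperbolicity of $G$ will bound the total weight of the triples, and the finiteness condition on $H$ will bound their size.

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
By (F2), $H$ is of type $\FP_2$ and compactly generated. Take $\Delta\subseteq\Gamma$ as in Lemma~\ref{lem:pair}, with vertex sets $W\subseteq V$, and fix $o\in V$. Every cycle $\sum\lambda_i\,x_i\wedge y_i$ in $Z(\Gamma)$ is the image under $\partial$ of $\sum\lambda_i(o,x_i,y_i)$. The module $\Q[V^3]$ is discrete, and $Z(\Gamma)$ is projective by Lemma~\ref{lem:cycles}. Hence there is a $\QG$-homomorphism
\[
\sigma\colon Z(\Gamma)\to\Q[V^3]\qquad\text{with}\qquad\partial\sigma=\mathrm{id}.
\]
Let $\norm{\cdot}$ be the $\ell_1$-norm on $\Q[V^3]$ for the basis $V^3$. It is $G$-invariant.

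\medskip
\noindent\emph{Step 1. There is $M$ such that $\norm{\sigma(c)}\leq M|c|$ for every loop $c$ in $\Gamma$.}

By (F3), $\Gamma$ satisfies~\eqref{eq:four} for some $\delta$. Fix an integer $k>\delta$. The loops of length at most $4k$ fall into finitely many $G$-orbits; let $M$ be the maximum of $\norm{\sigma(c)}$ over them. The claim holds for these loops, and we induct on $|c|$.

Suppose $|c|>4k$. Let $v$ be a vertex of $c$ farthest from $o$, and let $a$ and $b$ be the vertices $k$ steps before and after $v$, reading $c$ cyclically. By~\eqref{eq:four},
\[
d(o,v)+d(a,b)\leq\max\{d(o,a),d(o,b)\}+k+\delta<d(o,v)+2k .
\]
So replacing the arc of length $2k$ from $a$ to $b$ by a geodesic produces a shorter loop $c'$. As cycles, $c=c'+c''$, where $c''$ is a loop of length less than $4k$. Thus $\norm{\sigma(c)}\leq M|c'|+M\leq M|c|$.

\medskip
For $v\in V$, let $N(v)$ be the set of points of $W$ nearest to $v$ in $\Gamma$. It is finite and nonempty, and $N(hv)=hN(v)$ for $h\in H$. Define the \emph{width} of $(x,y,z)\in V^3$ to be the diameter of $N(x)\cup N(y)\cup N(z)$ in the path metric of $\Delta$. Width is finite and $H$-invariant.

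\medskip
\noindent\emph{Step 2. There is $L$ such that $\sigma(Z(\Delta))$ lies in the span of the triples of width at most $L$.}

By Lemma~\ref{lem:cycles}, the $\QH$-module $Z(\Delta)\subseteq Z(\Gamma)$ has a finite generating set. The images of the generators under $\sigma$ involve finitely many triples, and any upper bound $L$ for their widths will do.

\medskip
\noindent\emph{Step 3. The graph $\Delta$ satisfies the linear area inequality with constant $L^2M$.}

Let $f,g\colon W\to\R$ be $1$-Lipschitz for the path metric of $\Delta$. Extend them to $V$ by $f(v)=\min_{N(v)}f$ and $g(v)=\min_{N(v)}g$. For a triple of width at most $L$, the entries of the matrix in~\eqref{eq:det} have absolute value at most $L$, so the area has absolute value at most $L^2$. By Steps~2 and~1, every loop $c$ in $\Delta$ therefore satisfies
\[
|A_{f,g}(c)|=|A_{f,g}(\partial\sigma(c))|\leq L^2\norm{\sigma(c)}\leq L^2M|c|.\qedhere
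\]
\end{proof}

\section{Linear area inequality and hyperbolicity}\label{sec:criterion}

Write $(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$. Consider a geodesic triangle in a graph, whose corners $x,y,z$ are vertices. We regard it as a parametrized circle, so its sides are kept distinct even where they overlap in the graph. Its \emph{comparison tripod} $T$ is the tree with three legs, possibly degenerate, of lengths $(y|z)_x$, $(x|z)_y$ and $(x|y)_z$. The \emph{comparison map} $\tau$ from the triangle to $T$ sends the corners to the ends of the respective legs and is isometric on each side. It runs around $T$, covering each leg twice.

Call $\hgt(p)=d_T(\tau x,\tau p)$ the \emph{height} of a point $p$ of the triangle. On $[x,y]$ and $[x,z]$ we have $\hgt(p)=d(x,p)$, while on $[y,z]$
\begin{equation}\label{eq:height}
(y|z)_x\leq\hgt(p)=\max\{d(x,y)-d(y,p),\ d(x,z)-d(z,p)\}\leq d(x,p).
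\end{equation}
In particular, points of integer height are vertices of the graph.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $K$ be the constant of the linear area inequality. Given a triangle as above, let $D$ be the largest distance between two vertices on it that have the same image under $\tau$. We first prove that
\begin{equation}\label{eq:thin}
D\leq72K.
\end{equation}
Assume that $D>0$ and that it is attained by $u$ and $u'$. Name the corners so that $u\in[x,y]$ and $u'\in[x,z]$, and put $t=d(x,u)=d(x,u')$. Then $D/2\leq t\leq(y|z)_x$.

\medskip
\noindent\emph{Step 1. A loop of length at most $9D$.}

Let $B\subseteq T$ be the closed ball of radius $D$ about $\tau u$. It is a subtree of total length at most $3D$, and the points over it are those with height in $[t-D,t+D]$. The complement of $B$ has at most three components. Over each lies an arc of the triangle whose two endpoints have the same image in $T$ and have height $t-D$ or $t+D$. These endpoints are vertices, so they are at distance at most $D$. Replace each such arc by a geodesic between its endpoints, which we call a \emph{shortcut}. The result is a loop $c$ with
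\[
|c|\leq2\cdot3D+3D=9D .
\]
Orient $c$ so that it follows $[x,y]$ in the direction from $x$ to $y$.

\medskip
\noindent\emph{Step 2. Signed area at least $D^2/8$.}

Consider the $1$-Lipschitz functions
\[
f(p)=\max\{0,\ D/2-d(u,p)\},\qquad g(p)=\min\{t,\ d(x,p)\}.
\]
A subpath of $c$ on which $f$ vanishes, or on which $g$ is constant, contributes nothing to $A_{f,g}(c)$. Every point of a shortcut is within $D/2$ of one of its endpoints, and we find:
\begin{itemize}
\item On $[x,z]$ we have $d(u',p)=|t-d(x,p)|\leq d(u,p)$. So $D=d(u,u')\leq2d(u,p)$ and $f=0$.
\item A shortcut at height $t-D$ has its endpoints on $[x,y]$ and $[x,z]$, so on it $d(x,p)\leq t-D/2$. Hence $d(u,p)\geq D/2$ and $f=0$.
\item On the part of $[x,y]$ from $u$ to $y$ we have $d(x,p)\geq t$, so $g=t$. By~\eqref{eq:height}, the same holds on $[y,z]$ and on the shortcuts at height $t+D$.
\end{itemize}
What remains of $c$ is the segment of $[x,y]$ of length $m=\min\{t,D\}\geq D/2$ that ends at $u$. Along each of its edges $g$ increases by $1$, and at distance $r$ from $u$ the value of $f$ is $\varphi(r)=\max\{0,D/2-r\}$. Since $\varphi$ is convex,
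\[
A_{f,g}(c)=\sum_{j=1}^{m}\frac{\varphi(j-1)+\varphi(j)}2\geq\int_0^m\varphi(r)\,dr=\frac{D^2}8 .
\]
The linear area inequality now gives $D^2/8\leq9KD$, which proves~\eqref{eq:thin}.

\medskip
\noindent\emph{Step 3. The four-point inequality.}

This is the usual deduction from thin triangles. Let $x,y,z,w$ be any vertices. As~\eqref{eq:four} is symmetric in $y$ and $z$, we may assume $(y|w)_x\leq(z|w)_x$. Put $n=\lfloor(y|w)_x\rfloor$, choose geodesics from $x$ to $y,z,w$, and let $y',z',w'$ be their vertices at distance $n$ from $x$. By~\eqref{eq:thin} for the triangles $xyw$ and $xzw$, both $d(y',w')$ and $d(w',z')$ are at most $72K$. Therefore
\[
d(y,z)\leq d(x,y)+d(x,z)-2n+144K .
\]
Since $2n\geq d(x,y)+d(x,w)-d(y,w)-1$, we obtain
\[
d(x,w)+d(y,z)\leq d(x,z)+d(y,w)+144K+1 .
\]
Thus~\eqref{eq:four} holds with $\delta=144K+1$.
\end{proof}

\end{document}
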